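\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\def\proof{\smallskip\noindent{\bf Proof:} }

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Locally plane simple topological graphs have few edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A drawing of a graph is simple if any two edges have at most one point in
common. We prove that a simple drawing on $n$ vertices in which no path of
length three crosses itself has $O(n\log^6n)$ edges. The previous bound was
$O(n^{3/2})$, and $\Omega(n\log n)$ edges are possible. For any fixed $k\ge3$
our bound remains true if we forbid only the paths of length exactly $k$ whose
first and last edges cross, and for odd $k$ some power of $\log n$ is needed.
The main tool is an estimate on how often the stars of a simple drawing can
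wind around each other.
\end{abstract}

\section{Introduction}

A {\em topological graph} is a drawing in the plane of a finite graph without
loops or parallel edges. The vertices are distinct points, and each edge is a
Jordan arc that connects its endpoints and avoids the other vertices. The
drawing is {\em simple} if two edges never have more than one common point,
and such a point is either a shared endpoint or a proper crossing. In
particular, adjacent edges do not cross. A small perturbation, which does not
change the set of crossing pairs, ensures that no three edges pass through the
same crossing, and we assume this throughout. {\em Geometric graphs}, whose
edges are straight segments, are simple. A subgraph is {\em self-intersecting}
if two of its edges cross. The length of a path is its number of edges, and
$\log$ stands for the binary logarithm.

A basic question of geometric graph theory is how many edges a drawing on $n$
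vertices can have if some crossing pattern is forbidden. One would also like
to know whether the answer depends on the edges being straight. For two of the
best known patterns its order of magnitude does not. A fixed number of
pairwise crossing edges is forced by a linear number of edges in any
topological graph, as was recently shown by Sadhu \cite{S}, see also
\cite{PTZ}. A self-intersecting cycle of length four is forced by $O(n^{3/2})$
edges. This tight bound is due to Janzer, Janzer, Methuku and Tardos
\cite{JJMT}, and it improves on \cite{PR} and \cite{MT}.

For self-intersecting paths the gap has been much wider. A drawing is called
{\em $k$-locally plane} if none of its paths of length at most $k$ is
self-intersecting. Pach, Pinchasi, Tardos and T\'oth \cite{PPTT} proved that
the maximum number of edges of a $3$-locally plane geometric graph is
$\Theta(n\log n)$. Their upper bound extends to simple drawings with
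$x$-monotone edges, but without monotonicity they obtained only $O(n^{3/2})$.
Tardos \cite{T} constructed $k$-locally plane geometric graphs with
$\Omega(n\log^{(\lfloor k/2\rfloor)}n)$ edges for every $k\ge3$, where
$\log^{(t)}$ is the logarithm iterated $t$ times. He also pointed out how
heavily the upper bounds rely on monotonicity. The closest earlier result to
ours is that of Keszegh, Suk, Tardos and Zeng \cite{KSTZ}: a $4$-locally plane
simple topological graph has $O(n\log^2n)$ edges. For paths of length three,
as far as we know, $O(n^{3/2})$ has remained the best bound for simple
drawings too.

In this paper we settle the case of simple drawings up to a polylogarithmic
factor. We show in Corollary~\ref{three} that {\em every $3$-locally plane
simple topological graph on $n$ vertices has $O(n\log^6n)$ edges}.

In fact we need much less than local planarity. Call a path {\em
end-crossing} if its first and last edges cross. Tardos \cite{T} raised the
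possibility that significantly more edges are allowed if, instead of all short
self-intersecting paths, one forbids only the end-crossing paths of a single
length $k$. Our main result, Theorem~\ref{main}, states that {\em for every
fixed $k\ge3$ a simple topological graph with no end-crossing path of length
$k$ has $O(n\log^6n)$ edges}. We are not aware of an earlier near-linear bound
for general $k$ even for geometric graphs. In the other direction,
Theorem~\ref{lower} gives for every odd $k$ a geometric graph with
$\Omega(n\log^{1/(k-2)}n)$ edges and no end-crossing path of length $k$. So
for odd $k$ the maximum is $n(\log n)^{\Theta(1)}$, both for geometric and for
simple topological graphs.

As a consequence we can describe the abstract graphs $F$ for which excluding
self-intersecting copies of $F$ leaves only $n^{1+o(1)}$ edges in a simple
drawing. Among the graphs having two disjoint edges, these are exactly the
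forests. For a forest one may even prescribe which two edges have to cross,
see Corollary~\ref{forest}. If $F$ contains a cycle, then there are abstract
graphs with $n^{1+\epsilon}$ edges, $\epsilon=\epsilon(F)>0$, that contain no
copy of $F$ at all.

The difficulty with curved edges is the following. Take a line crossing many
edges of a geometric graph. Two edges at a common vertex form a triangle with
this line, and of two such triangles at most one contains the apex of the
other, as the contained apex is closer to the line. In a simple drawing two
stars may wind around each other, and then each apex is inside the other
triangle. We show that such pairs are rare. The two apices are so tightly
bound together that another triangle can separate them only for one of two
special reasons. Counting these reasons gives a sparse cut in the graph formed
by the pairs, and therefore a near-linear bound on their number.

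Section~\ref{s2} contains this estimate. It deals with arcs in a disk, and
only its last statement, Theorem~\ref{links}, is used later. In
Section~\ref{s3} we first treat drawings whose edges all cross a common arc,
and then pass to arbitrary simple drawings by the standard bisection width
method of Pach, Shahrokhi and Szegedy \cite{PSS}. In Section~\ref{s4} we give
the lower bound, which is built on the construction of \cite{PPTT} as analyzed
in \cite{T}, and discuss what remains open.

\section{Interlocked forks}\label{s2}

Throughout this section $D$ is a closed disk, and an arc of its boundary is
identified with an interval of real numbers.

\subsection{Legs, triangles and forks}

A {\em leg system} consists of a finite set $V$ of interior points of $D$,
called {\em vertices}, and of finitely many Jordan arcs, called {\em legs}.
Each leg starts at a vertex and ends at a point of the distinguished boundary
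arc, called its {\em foot}. Apart from its two ends it runs in the interior of
$D$ and avoids $V$. We require that
\begin{itemize}
\item the feet are distinct;
\item two legs of the same vertex have only this vertex in common;
\item two legs of different vertices are either disjoint, or have a single
common point, where they cross.
\end{itemize}

Two legs of a vertex $x$ with feet $p<q$, together with the interval $[p,q]$,
bound an open region. We call this region a {\em triangle}. Its {\em apex} is
$x$, its {\em sides} are the two legs and its {\em base} is $[p,q]$. The next
observation is immediate from the Jordan curve theorem.

\begin{lemma}\label{parity}
Let $T$ be a triangle and let $\lambda$ be a leg of a vertex $w$ other than
the apex of $T$. Count the sides of $T$ crossed by $\lambda$, and add one if
the foot of $\lambda$ is in the base of $T$. The result is odd if and only if
$w\in T$.
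\end{lemma}

A {\em fork} of a vertex is a set of three of its legs. The leg whose foot is
between the other two feet is the {\em middle leg}, and the other two legs
determine the {\em triangle of the fork}. Two forks of different vertices $x$
and $z$ are {\em interlocked} if the middle leg of each has its foot in the
base of the other's triangle and crosses neither side of that triangle. In
this case each middle leg lies, except for its foot, in the triangle of the
other fork. In particular, each of the two triangles contains the apex of the
other.

We call a pair of interlocked forks a {\em link}. The vertices $x$ and $z$ are
the {\em ends} of the link, and the union of the bases of its two triangles is
the {\em base of the link}.

Links do exist. In the upper half-plane let $x=(-1,1)$. Let two legs of $x$ be
the segments to $(-2,0)$ and $(-1,0)$, and let the third be the polygonal path
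through $(1,2)$ and $(3,2)$ to $(3,0)$. This fork is interlocked with its
mirror image in the vertical axis.

The following lemma says that the ends of a link are hard to separate.

\begin{lemma}\label{tight}
Consider a link with ends $x,z$ and triangles $T_x,T_z$. Let $\Delta$ be a
triangle whose apex is not in $T_x\cup T_z$ and whose sides have their feet
outside the base of the link. Then $\Delta$ contains either both or neither of
$x$ and $z$.
\end{lemma}

\proof
Let $\mu_x$ and $\mu_z$ be the two middle legs and let $w$ be the apex of
$\Delta$. As $x\in T_z$ and $z\in T_x$, we have $w\ne x,z$. We claim that a
side $\lambda$ of $\Delta$ crosses $\mu_x$ if and only if it crosses $\mu_z$.

By symmetry it is enough to prove one implication, so assume $\lambda$ crosses
$\mu_x$. The crossing is in $T_z$, while $\lambda$ starts outside $T_z$. Hence
$\lambda$ crosses a side $\nu$ of $T_z$. The legs $\nu$ and $\mu_z$ form a
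triangle contained in $T_z$. This triangle does not contain $w$, and its base
does not contain the foot of $\lambda$. By Lemma~\ref{parity}, $\lambda$
crosses an even number of its sides. So $\lambda$ crosses $\mu_z$, as claimed.

The feet of $\mu_x$ and $\mu_z$ are both in the base of $T_x$, and this
interval contains neither endpoint of the base of $\Delta$. Thus the base of
$\Delta$ contains both feet or neither. By the claim, $\mu_x$ and $\mu_z$
cross the same sides of $\Delta$. We finish by applying Lemma~\ref{parity} to
$\Delta$ and each of these two legs. \qed

\subsection{Counting links}

Let $r\ge1$. A family $\cal L$ of links is {\em $r$-spread} if for every
vertex $x$ and every real number $y$ at most $r$ links of $\cal L$ have $x$ as
an end and contain $y$ in their base. By the {\em triangles of $\cal L$} we
mean the list of $2|{\cal L}|$ triangles, two from each link, taken with
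multiplicity.

We will use that in an $r$-spread family
\begin{equation}\label{ply}
\mbox{every vertex is in at most $r$ triangles of $\cal L$ with a given apex.}
\end{equation}
Indeed, the legs of a vertex $x$ cut $D$ into regions, each of which borders
on one arc of the boundary of $D$. If a triangle with apex $x$ contains a
vertex lying in one of these regions, then its base contains the corresponding
arc.

We say that a set of vertices {\em cuts} a link if it contains exactly one of
its ends.

\begin{lemma}\label{cut}
Let $\cal L$ be a non-empty $r$-spread family of links with all their ends in
$U\subseteq V$. Then $\cal L$ has a triangle $\Delta$ for which the set
$S=\Delta\cap U$ is non-empty and cuts at most $4r|S|$ links of $\cal L$.
\end{lemma}

\proof
Each triangle of $\cal L$ contains an end of its own link, so $\Delta\cap U$
is never empty. Let $\sigma$ be the sum of $|\Delta\cap U|$ over the triangles
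$\Delta$ of $\cal L$. It is enough to show that there are at most $4r\sigma$
pairs $(\Delta,L)$ in which $\Delta$ is a triangle of $\cal L$ and
$\Delta\cap U$ cuts $L\in{\cal L}$. By Lemma~\ref{tight} every such pair
satisfies at least one of the following.

\begin{description}
\item[a)] The foot of a side of $\Delta$ is in the base of $L$.
\item[b)] The apex of $\Delta$ is in one of the two triangles of $L$.
\end{description}

To count the pairs satisfying a), first choose $\Delta$ and the end
$x\in\Delta\cap U$ of $L$. This can be done in $\sigma$ ways. The link $L$ has
$x$ as an end and its base contains one of two given points, so there are at
most $2r$ choices for $L$.

To count the pairs satisfying b), first choose $L$ and the apex $w$ of
$\Delta$. As $w$ is an element of $U$ in a triangle of $L$, this can be done
in at most $\sigma$ ways. The triangle $\Delta$ has apex $w$ and contains one
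of the two ends of $L$, so by (\ref{ply}) there are at most $2r$ choices for
$\Delta$.

Together this gives at most $4r\sigma$ pairs. \qed

\begin{theorem}\label{links}
In any leg system, an $r$-spread family of links whose ends belong to a set of
$n\ge1$ vertices has at most $6rn\log n$ members.
\end{theorem}

\proof
Let $U$ be the given set of $n$ vertices. We use induction on $n$. For $n=1$
there are no links, so let $n\ge2$. Call a triangle {\em large} if it contains
more than $n/2$ elements of $U$. By (\ref{ply}) at most $2r$ triangles of the
family with a given apex are large. Discard the links having a large triangle.
We lose at most $2rn$ links this way.

Now apply Lemma~\ref{cut} to the remaining family. It gives a non-empty set
$S$ with $|S|\le n/2$. Discard the at most $4r|S|$ links cut by $S$, and set
aside $S$ together with the links having both ends in it. Repeat this with the
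remaining vertices and links until no link is left.

The sets $S_1,S_2,\ldots$ put aside are disjoint, so we have discarded at most
$2rn+4rn=6rn$ links altogether. Every other link has both ends in some $S_i$.
By the inductive hypothesis the number of these links is at most
$$\sum_i6r|S_i|\log|S_i|\le6rn(\log n-1).$$
The sum of the two bounds is $6rn\log n$. \qed

\section{End-crossing paths}\label{s3}

In this section $k\ge3$ is fixed, and the constants hidden in the $O$ notation
may depend on $k$.

\subsection{Graphs with a transversal}

A {\em transversal} of a topological graph is a Jordan arc that avoids the
vertices and meets every edge in exactly one point. We require that these
points are distinct interior points of the arc and that they are proper
crossings. If we orient the transversal, then every edge is cut into a {\em
left half} and a {\em right half}, according to the side from which the half
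arrives at the transversal.

Until Lemma~\ref{transversal} we consider a simple topological graph $G$ with
$n$ vertices and $m\ge2$ edges that has a transversal and has no end-crossing
path of length $k$. We also assume that its vertex set is partitioned into two
sets $A$ and $B$, such that all left halves start in $A$ and all right halves
start in $B$.

Label the edges by $1,\ldots,m$ in the order they cross the transversal.
Regard the drawing as lying on the sphere, and cut the sphere open along the
transversal. We obtain a closed disk bounded by two copies of the transversal.
As $G$ is simple, the left halves form a leg system with vertex set $A$, and
we may take the foot of a leg to be the label of its edge. In the same way the
right halves form a leg system with vertex set $B$. The roles of $A$ and $B$
are symmetric.

We set
$$\ell=\lceil\log m\rceil,\qquad K=k(2\ell+3).$$
For $0\le j\le\ell$ divide $\{1,\ldots,2^\ell\}$ into {\em blocks} of $2^j$
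consecutive integers. A {\em piece} of level $j$ is a pair $(x,J)$, where $x$
is a vertex and $J$ is a block of size $2^j$ containing the label of an edge
at $x$. Let $G_j$ be the abstract graph on the pieces of level $j$ in which
each edge $xz$ of $G$ joins $(x,J)$ to $(z,J)$, where $J$ is the block of its
label. Thus $G_j$ is obtained from $G$ by splitting vertices, and a path of
$G_j$ is a path of $G$ with all its labels in one block.

Let $H_j$ be the largest subgraph of $G_j$ in which all degrees are at least
$K$. It may be empty. We write $v_j$ for its number of vertices.

\begin{lemma}\label{levels}
We have $m\le Kn+2K\sum_{j=1}^\ell v_j$.
\end{lemma}

\proof
Let $m_j$ be the number of edges of $H_j$. From any graph on $v$ vertices we
can repeatedly remove vertices of degree less than $K$ until none is left, and
we lose at most $Kv$ edges in the process. As $G_\ell$ is $G$ without its
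isolated vertices, this gives $m_\ell\ge m-Kn$. For $j\ge1$ the edges of $H_j$
form a subgraph of $G_{j-1}$ on at most $2v_j$ vertices, so
$m_{j-1}\ge m_j-2Kv_j$. Finally $G_0$ is a matching, so $m_0=0$. Adding these
inequalities gives the lemma. \qed
\smallskip

We now fix a level $j$ and estimate $v_j$. A piece $(x,J)$ is {\em inner} if
at least $k$ edges at $x$ have labels before $J$ and at least $k$ have labels
after $J$. A vertex has at most $2k$ pieces that are not inner. For an inner
piece let $p$ be the $k$th label at $x$ before $J$, and let $q$ be the $k$th
label at $x$ after $J$, both counted away from $J$. The real interval $[p,q]$
is the {\em span} of the piece, and $\lfloor\log(q-p)\rfloor$ is its {\em
rank}. The rank is one of $0,1,\ldots,\ell$.

\begin{lemma}\label{spans}
Let $x$ be a vertex, $y$ a real number and $0\le i\le\ell$. At most $8(2k+1)$
inner pieces of $x$ of level $j$ and rank $i$ have their span in
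$[y-2^{i+2},y+2^{i+2}]$.
\end{lemma}

\proof
Consider a real number $t$. Suppose $J$ lies entirely before $t$ and $t$ is in
the span of $(x,J)$. Then fewer than $k$ labels at $x$ are after $J$ and
before $t$, so $(x,J)$ is one of the last $k$ pieces of $x$ lying entirely
before $t$. The same holds on the other side, and at most one piece of $x$ is
on neither side of $t$. Therefore $t$ is in at most $2k+1$ spans.

The spans in the lemma have length at least $2^i$ each, and they cover no
point of an interval of length $2^{i+3}$ more than $2k+1$ times. The bound
follows. \qed
\smallskip

Let $k'$ be the even one of the numbers $k-1$ and $k-2$. We call two inner
pieces {\em joined} if they are the ends of a path of length $k'$ in $H_j$.
Joined pieces have the same block, and they belong to different vertices of
the same set $A$ or $B$. The next lemma is the only place where we use the
absence of end-crossing paths.

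\begin{lemma}\label{joined}
If $(x,J)$ and $(z,J)$ are joined, then $k$ is odd, and $x$ and $z$ have
interlocked forks whose triangles have their bases in the spans of $(x,J)$ and
$(z,J)$, respectively.
\end{lemma}

\proof
We may assume $x,z\in A$. Let $P$ be a path of length $k'$ from $x$ to $z$ in
$G$ with all its labels in $J$. It has fewer than $k$ vertices in $B$. Within
the span of $(x,J)$ the vertex $x$ has $k$ edges with labels before $J$, at
least $K\ge k$ edges with labels in $J$, and $k$ edges with labels after $J$.
From each of these three groups choose an edge whose other endpoint is not on
$P$, and call these edges $g^-$, $g^0$ and $g^+$. Choose the edges $h^-$,
$h^0$ and $h^+$ at $z$ in the same way.

Assume $k$ is even. The left halves of $g^-$, $g^0$ and $g^+$ cut the disk
into three regions. The boundary arc of one region contains no label after
$J$, that of another contains no label before $J$, and that of the third
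contains no label in $J$. So the left halves of $h^-$, $h^0$ and $h^+$ cannot
all stay in the region containing $z$. Hence one of the three chosen edges at
$x$ crosses one of the three chosen edges at $z$. Crossing edges have no
common endpoint, so these two edges extend $P$ to an end-crossing path of
length $k'+2=k$. This is a contradiction.

So $k$ is odd and $k'=k-1$. Let $e$ and $f$ be the edges of $P$ at $x$ and
$z$, respectively. Adding $g^-$ or $g^+$ to $P$ we get a path of length $k$,
so $f$ crosses neither $g^-$ nor $g^+$. Similarly, $e$ crosses neither $h^-$
nor $h^+$. The labels of $e$ and $f$ are in $J$, and thus they are between the
labels of $g^-$ and $g^+$ and also between those of $h^-$ and $h^+$. Therefore
the left halves of $g^-,e,g^+$ and those of $h^-,f,h^+$ form the required
interlocked forks. \qed

\begin{lemma}\label{pieces}
We have $v_j=O(n\log^2n)$ for every level $j$.
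\end{lemma}

\proof
Let $a$ and $b$ be the numbers of vertices of $H_j$ that are pieces of
vertices in $A$ and in $B$, respectively. By symmetry we may assume $a\ge b$.
At most $2kn$ of the $a$ pieces are not inner. For $0\le i\le\ell$ let $X_i$
be the set of those among them that are inner and have rank $i$. Choose a
maximal collection $M_i$ of disjoint joined pairs in $X_i$, and let $U_i$ be
the set of pieces of $X_i$ not covered by $M_i$.

We first bound $|M_i|$. By Lemma~\ref{joined} each pair in $M_i$ gives a link.
Suppose the link of the pair $(x,J)$, $(z,J)$ has $y$ in its base. The spans
of these two pieces intersect, both are shorter than $2^{i+1}$, and one of
them contains $y$. So the span of $(x,J)$ is contained in
$[y-2^{i+2},y+2^{i+2}]$. No piece is in two pairs of $M_i$, hence by
Lemma~\ref{spans} the links form an $r$-spread family with $r=8(2k+1)$.
Theorem~\ref{links} gives
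$$|M_i|\le6rn\log n.$$

Next we bound $|U_i|$. Consider the bipartite subgraph of $H_j$ formed by the
edges incident to $U_i$. It has at least $K|U_i|$ edges and at most $|U_i|+b$
vertices. It has no path of length $k$. Indeed, as $k>k'$ and $k'$ is even,
such a path would contain a path of length $k'$ with both ends in $U_i$,
contradicting the maximality of $M_i$. A graph on $v$ vertices with more than
$kv$ edges has a subgraph of minimum degree larger than $k$, and hence a path
of length $k$. So we have $K|U_i|\le k(|U_i|+b)$, that is,
$$|U_i|\le\frac{kb}{K-k}=\frac b{2(\ell+1)}\le\frac a{2(\ell+1)}.$$

Summing over the $\ell+1$ ranks we obtain
$$a\le2kn+12r(\ell+1)n\log n+\frac a2.$$
As $v_j\le2a$ and $\ell=O(\log n)$, this proves the lemma. \qed

\begin{lemma}\label{transversal}
If a simple topological graph on $n\ge2$ vertices has a transversal and has no
end-crossing path of length $k$, then it has $O(n\log^4n)$ edges.
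\end{lemma}

\proof
Put each vertex in $A$ or $B$ uniformly and independently at random. Keep the
edges whose left half starts in $A$ and whose right half starts in $B$. For
some choice at least a quarter of the edges are kept. If at least two edges
remain, then they form a graph of the kind considered above. We have
$K=O(\log n)$ and $\ell=O(\log n)$, so Lemmas~\ref{levels} and \ref{pieces}
give the bound. \qed

\subsection{Arbitrary simple drawings}

We use the following result of Pach, Shahrokhi and Szegedy \cite{PSS}.

\begin{lemma}[\cite{PSS}]\label{bisect}
Suppose a graph with $n\ge2$ vertices and degrees $d_1,\ldots,d_n$ is drawn in
the plane with $c$ crossings. Then its vertex set can be divided into two
parts, each of size at most $2n/3$, with
$O\big(\sqrt{c+\sum_id_i^2}\,\big)$ edges between them.
\end{lemma}

\begin{theorem}\label{main}
For any fixed $k\ge3$, a simple topological graph on $n\ge2$ vertices with no
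end-crossing path of length $k$ has $O(n\log^6n)$ edges.
\end{theorem}

\proof
Let $G$ be such a graph and let $m$ be its number of edges. Consider any
subgraph $G'$ of $G$ with $n'\ge2$ vertices and $m'$ edges. If $f$ is an edge
of $G'$, then every edge that crosses $f$ does so exactly once. So $f$,
slightly shortened at both ends, is a transversal of the graph formed by these
edges. By Lemma~\ref{transversal} the edge $f$ is crossed by $O(n'\log^4n)$
edges of $G'$, and therefore $G'$ has $O(m'n'\log^4n)$ crossings. The sum of
the squares of its degrees is at most $2m'n'$. By Lemma~\ref{bisect} we can
split $G'$ into two parts of at most $2n'/3$ vertices each by removing
$O(\sqrt{m'n'}\log^2n)$ edges.

Starting from $G$ we perform this splitting in rounds. In each round we split
every current part that has at least two vertices. The parts are disjoint, so
by the Cauchy--Schwarz inequality a round removes $O(\sqrt{mn}\log^2n)$ edges.
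After $O(\log n)$ rounds all parts are single vertices and no edge is left.
Thus $m=O(\sqrt{mn}\log^3n)$, which is the claimed bound. \qed

\begin{corollary}\label{three}
A $3$-locally plane simple topological graph on $n\ge2$ vertices has
$O(n\log^6n)$ edges.
\end{corollary}

\proof
This is the case $k=3$ of Theorem~\ref{main}. \qed

\begin{corollary}\label{forest}
Let $F$ be a fixed forest and let $e$ and $f$ be two of its edges without a
common vertex. If a simple topological graph on $n\ge2$ vertices has no copy
of $F$ in which $e$ and $f$ cross, then it has $O(n\log^6n)$ edges. The hidden
constant depends on $F$.
\end{corollary}

\proof
Adding edges to $F$ if necessary, we may assume that $F$ is a tree. Let
$k\ge3$ be the length of the path in $F$ whose first and last edges are $e$
and $f$. Delete at most $|V(F)|\,n$ edges from the drawing so that all
non-zero degrees are at least $|V(F)|$. In the remaining graph an end-crossing
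path of length $k$ could be extended greedily to a copy of $F$ in which $e$
and $f$ cross. So there is no such path, and Theorem~\ref{main} applies. \qed

\section{Discussion on optimality of the bounds}\label{s4}

For $k=3$ the construction of \cite{PPTT} shows that the factor $\log^6n$ in
Theorem~\ref{main} cannot be replaced by $o(\log n)$. For larger $k$ the
locally plane graphs of \cite{T} give only an iterated logarithm. We show that
for odd $k$ a random subgraph of the same underlying graph does much better.

\begin{theorem}\label{lower}
For any fixed odd $k\ge3$ there are geometric graphs on $n$ vertices with
$\Omega(n\log^{1/(k-2)}n)$ edges and no end-crossing path of length $k$.
\end{theorem}

\proof
Let $Q_d$ be the graph whose vertices are the $0$-$1$ strings of length $d$
with $\lfloor d/2\rfloor$ or $\lfloor d/2\rfloor+1$ ones. Two strings are
adjacent if they differ in a single position, and this position is the {\em
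color} of the edge. The graph has $n_d=\binom{d+1}{\lfloor d/2\rfloor+1}$
vertices and more than $n_dd/4$ edges, and adjacent edges have different
colors.

By \cite[Lemma~3.1]{T}, $Q_d$ has a straight-line drawing with the following
property. If a path and each of its subpaths has a unique edge of largest
color, and the first and last edges of the path cross, then its length is
even. So it is enough to find a subgraph in which no color is repeated on any
path of length $k$.

Along a path the number of ones alternately increases and decreases. Of two
successive edges of the same color, one increases it and the other decreases
it, so there is an even number of edges between them. Hence a path of length
$k$ with a repeated color contains a {\em bad} path, by which we mean a path
of even length $s$, $4\le s\le k-1$, whose first and last edges have the same
color. An edge is the first edge of at most $2d^{s-2}$ bad paths of length
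$s$.

Let $d\ge4k$ and $t=(d/(4k))^{1/(k-2)}\ge1$. Select each edge independently
with probability $t/d$. Given that an edge is selected, the expected number of
bad paths that start with it and consist of selected edges is at most
$$\sum_{s=4}^{k-1}2d^{s-2}\left(\frac td\right)^{s-1}
\le\frac{2kt^{k-2}}d=\frac12.$$
Keep the selected edges that start no such path. The resulting graph has no
bad path, and its expected number of edges is more than $n_dt/8$.

For a given large $n$ take the largest $d$ with $n_d\le n$ and add isolated
vertices. As $n_{d+1}\le2n_d\le2^{d+1}$, we have $n_d>n/2$ and
$d\ge\log n-1$. This proves the theorem. \qed
\smallskip

We have not determined the right power of the logarithm. For $3$-locally plane
simple topological graphs the maximum number of edges is now known to be
between $\Omega(n\log n)$ and $O(n\log^6n)$, and it would be interesting to
decide whether it is $\Theta(n\log n)$, as it is for geometric graphs. Of our
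six logarithmic factors, one comes from Theorem~\ref{links}, three from the
levels and ranks, and two from the repeated bisection. For even $k$ there are
no joined pieces. Then ranks are not needed and one can take $K=3k$, so the
same proof gives $v_j=O(n)$ and a final bound of $O(n\log^3n)$. We do not know
whether a positive power of $\log n$ is necessary in this case.

The assumption that two edges cross at most once is used both in
Lemma~\ref{tight} and in finding a transversal, and we make no claim about
drawings without this property. Nor does our argument settle the dual problem
of \cite{KSTZ}, in which the forbidden paths are those without a crossing. A
crossing can be found by looking at the left halves of the edges alone. To
show that two edges are disjoint one has to control both halves at once.

\end{document}
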